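\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\VMC}{\textsc{Vertex Multicut}}
\newcommand{\VMCcomp}{\textsc{Disjoint Compression}}
\newcommand{\ASAT}{\textsc{Almost 2-SAT}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\defproblem}[4]{%
\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
#1\\
\begin{tabular}{l p{0.76\textwidth}}
\textbf{Input:} & #2\\
\textbf{Parameter:} & #3\\
\textbf{Task:} & #4
\end{tabular}
\end{minipage}}\end{center}}

\title{Simpler Parameterized Vertex Multicut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\VMC{} asks for at most $k$ vertices of an undirected graph whose removal disconnects each of a given set of vertex pairs. Chu, Liu, Lokshtanov, Peng, Tian, and Xiao [arXiv 2026] showed that it can be solved in time $k^{O(k)}n^{O(1)}$. Their proof uses important separators, half-integrality and duality for the multiway cut linear program, and a structural reduction to bipedal instances.

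We give a short proof of the same deterministic bound that needs none of these. Its outside tools are maximum flow and the algorithm for \ASAT{}, both of which the earlier proof also uses. The main new ingredient is a charging argument. It shows that plain branching on farthest isolating cuts, to depth $4k$, leaves each vertex with at most two candidate components.
\end{abstract}

\section{Introduction}

One maximum flow computation finds the cheapest way to separate two vertices of a graph. In the \textsc{Multicut} problem, many pairs have to be separated by the same small set. We consider the undirected vertex version, in which the terminals themselves may be deleted.

\defproblem{\VMC{}}
{An $n$-vertex graph $G=(V,E)$, a set $\T\subseteq V\times V$, and an integer $k\ge 0$.}
{$k$.}
{Find $X\subseteq V$ with $|X|\le k$ such that $G-X$ has no $s$--$t$ path for any $(s,t)\in\T$, or report that no such set exists.}

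We give a new proof of the following theorem of Chu et al.~\cite{Chu}.

\begin{theorem}[Main]\label{thm:main}
\VMC{} has a deterministic algorithm with running time $k^{O(k)}n^{O(1)}$.
\end{theorem}

\paragraph{Background.}
Marx~\cite{Marx} asked whether the problem is fixed-parameter tractable in $k$ alone. Marx and Razgon~\cite{MR} and Bousquet, Daligault, and Thomass\'e~\cite{BDT} proved that it is. The algorithm of Marx and Razgon takes time $2^{O(k^3)}n^{O(1)}$, and it introduced \emph{shadow removal}. Chitnis et al.~\cite{CCHM} sped up that step, which gives $k^{O(k^2)}n^{O(1)}$, as pointed out in~\cite{Chu}. Chu et al.\ obtained Theorem~\ref{thm:main} by replacing the two expensive steps of Marx and Razgon.

\paragraph{Methods.}
Like Marx and Razgon, we reduce the problem to \ASAT{}. The longest part of~\cite{Chu} prepares this reduction by making the instance \emph{bipedal}. It interleaves two branching rules and measures their progress with a linear program. We show that one of the two rules suffices, and we bound its depth by counting. We also replace the enumeration of important separators by a polynomial-time test. Table~\ref{tab:compare} compares the two proofs.

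\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.17\textwidth}p{0.42\textwidth}p{0.31\textwidth}}
\toprule
Step & Chu et al.~\cite{Chu} & This paper\\
\midrule
Shadows & Enumeration of important separators, and a hitting set lemma for them & One loop of minimum cuts\\[3pt]
Branching & Two rules; half-integrality, complementary slackness, an extremal dual solution & One rule; each solution vertex is charged at most four times\\[3pt]
Reaching 2-SAT & Structure of the overlaps of isolating cuts, contraction, the bipedal algorithm of~\cite{MR} & One uncrossing, then a direct encoding\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

\paragraph{Related Work.}
We know of no earlier proof of Theorem~\ref{thm:main} other than~\cite{Chu}. Anand, Lee, Long, and Saranurak~\cite{ALLS} follow its steps to solve \textsc{Edge Multicut} in almost linear time for each fixed $k$. Kim et al.~\cite{KMPSW} use flow augmentation to show that weighted \textsc{Multicut} is fixed-parameter tractable, with a larger dependence on $k$.

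\subsection{Proof Outline}

Iterative compression provides a multicut $W$ of size at most $k+1$, and we seek a multicut $X$ of size at most $k$ that avoids $W$. The components of $G-X$ that meet $W$ are the \emph{regions} $R_1,\dots,R_r$. The other components form the \emph{shadow}. We guess two things, independently and in the same graph:
\begin{itemize}
\item a set $Z$ that contains the shadow and avoids $X$;
\item for each vertex, a list of at most two regions, including its own if it lies in one.
\end{itemize}
Each vertex outside $Z$ is then either deleted or makes a binary choice. Constraints between two binary choices can be written in 2-CNF, so \ASAT{} finishes the job. This encoding merges the torso operation and the 2-CNF formula of~\cite{MR}.

\paragraph{Covering the Shadow.}
Suppose that a set $Y\supseteq X$ is given. To test a vertex $v$, we push a minimum cut from $v$ towards $W$, stepping over cut vertices that are not in $Y$. We accept if the cut comes to lie in $Y$, and reject if its size exceeds $k$. When $X$ is as close to $W$ as possible, all shadow vertices are accepted. When $Y=X$, each vertex of $X$ is rejected after at most $k^2$ membership queries to $Y$. So $Y$ only has to answer $k^3$ queries correctly, which hashing achieves.

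Choosing a closest solution is due to~\cite{MR}, and using a sparse superset $Y$ is due to~\cite{Chu}. A similar chain of cuts appears in the proof of the hitting set lemma of Korhonen and Lokshtanov~\cite{KL} and of its variant in~\cite{Chu}. Our change is to run this chain as the algorithm.

\paragraph{Two Labels per Vertex.}
We maintain known subsets $A_i\subseteq R_i$. Let $F_i$ be the source side of the farthest minimum cut between $A_i$ and the other known sets. No vertex lies in three of the $F_i$. For edge cuts this is known; see Hirai and Oki~\cite{HO}, He, Huang, and Saranurak~\cite{HHS}, and the related 3-star lemma of Dinitz and Vainshtein~\cite{DV}. We apply the three-way uncrossing found in~\cite{HHS} to vertex cuts. Chu et al.\ prove the vertex statement when the $F_i$ cover the graph.

If $N[R_i]\subseteq F_i$ for all $i$, the sets $F_i$ give the lists. Otherwise some vertex of some $N(F_i)$ can be deleted or added to $A_i$. This is the second branching rule of~\cite{Chu}, which builds on~\cite{CLL,Xiao}. The difficulty is its depth. One vertex of $X$ can border every region, so the obvious bound on the number of additions is $\sum_i|N(R_i)|=O(k^2)$. Our new idea is to always work on the \emph{first} index $i$ with $N[R_i]\not\subseteq F_i$. At that moment a vertex of $N(R_i)$ borders at most two earlier regions, since it lies in $F_j$ for each earlier region $R_j$ that it borders. Each vertex of $X$ therefore pays for at most three additions and one deletion.

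\paragraph{Paper Organization.}
Section~\ref{sec:prelim} collects the standard tools. Section~\ref{sec:framework} derives Theorem~\ref{thm:main} from the two guessing steps, which are proved in Sections~\ref{sec:shadow} and~\ref{sec:lists}. Section~\ref{sec:conclusion} has closing remarks.

\section{Preliminary}\label{sec:prelim}

\subsection{Basics}

For $Q\subseteq V$, let $N(Q)$ be the set of vertices outside $Q$ that have a neighbor in $Q$, and let $N[Q]=Q\cup N(Q)$. A subscript names the graph when it is not $G$. A \emph{$\T$-path} is a path whose ends form a pair of $\T$; it may be a single vertex. A \emph{multicut} is a vertex set that meets every $\T$-path. An induced subgraph inherits the pairs that it contains. For $k\le 1$, read $k^{O(k)}$ as a constant.

\subsection{Separators}

\begin{definition}[Side]
Let $A,B\subseteq V$ be disjoint. An \emph{$(A,B)$-side} is a set $Q$ with $A\subseteq Q$ and $N[Q]\cap B=\emptyset$. Let $\lambda(A,B)$ be the minimum of $|N(Q)|$ over all $(A,B)$-sides, or $\infty$ if there is none.
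\end{definition}

Thus $\lambda(A,B)$ is the least size of an $A$--$B$ separator disjoint from $A\cup B$, and maximum flow computes it. Sides are closed under union and intersection. We recall the standard properties of the farthest minimum cut.

\begin{lemma}\label{lem:far}
If $\lambda(A,B)<\infty$, then in polynomial time one can find an $(A,B)$-side $F=F(A,B)$ with $|N(F)|=\lambda(A,B)$ such that every component of $G[F]$ meets $A$, and every $(A,B)$-side $Q$ satisfies the following.
\begin{itemize}
\item[(a)] $|N(Q\cup F)|\le |N(Q)|$.
\item[(b)] If $Q$ meets $N(F)$, then $|N(Q\cap F)|<|N(Q)|$, and hence $\lambda(A,B)<|N(Q)|$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $|N(Q)|=|N[Q]|-|Q|$ is submodular:
\begin{equation}\label{eq:sub}
|N(Q\cup Q')|+|N(Q\cap Q')|\le |N(Q)|+|N(Q')|.
\end{equation}
Hence the union $\widehat F$ of all minimum sides is a minimum side. We can compute it, since it consists of the vertices $v\notin B$ with $\lambda(A\cup\{v\},B)=\lambda(A,B)$. Let $F$ be the union of the components of $G[\widehat F]$ that meet $A$. Then $F$ is a side with $N(F)\subseteq N(\widehat F)$, so $N(F)=N(\widehat F)$.

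Part (a) follows from~\eqref{eq:sub} and $|N(Q\cap F)|\ge|N(F)|$. If $Q$ meets $N(F)$, then $Q\cup F\not\subseteq\widehat F$, so $|N(Q\cup F)|>|N(F)|$. Now~\eqref{eq:sub} gives (b).
\end{proof}

\subsection{Almost 2-SAT}

Razgon and O'Sullivan~\cite{RO} proved the following. Given a 2-CNF formula $\varphi$ and an integer $k$, one can find at most $k$ clauses whose removal makes $\varphi$ satisfiable, or decide that this is impossible, in deterministic time $15^k|\varphi|^{O(1)}$. We use the well-known variant in which variables are deleted. Deleting a variable removes every clause that contains it.

\begin{lemma}\label{lem:sat}
In time $15^k|\varphi|^{O(1)}$ one can find at most $k$ variables whose deletion makes a 2-CNF formula $\varphi$ satisfiable, or decide that this is impossible.
\end{lemma}

\begin{proof}
Replace the literals $y$ and $\neg y$ by new variables $y^+$ and $y^-$, and repeat each resulting clause $k+1$ times.\footnote{To keep the clauses distinct, write each copy of $a\lor b$ as $(a\lor z)\land(\neg z\lor b)$ with a fresh variable $z$.} For each $y$, add one clause $\neg y^+\lor\neg y^-$. An assignment that violates at most $k$ clauses can violate only the added ones. Violating the clause of $y$ makes both literals of $y$ true, which amounts to deleting $y$. Now apply~\cite{RO}.
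\end{proof}

\section{Framework}\label{sec:framework}

The algorithm has four parts. The first and the last are proved here, and the other two are only stated.

\paragraph{Part I: Iterative compression.}
The technique of Reed, Smith, and Vetta~\cite{RSV} leads to the following problem.

\defproblem{\VMCcomp{}}
{An instance $(G,\T,k)$ and a multicut $W$ with $|W|\le k+1$. A \emph{solution} is a multicut $X\subseteq V\setminus W$ with $|X|\le k$.}
{$k$.}
{Return any multicut of size at most $k$, or fail. Failing is allowed only if there is no solution.}

\begin{theorem}\label{thm:compress}
\VMC{} reduces to at most $2^{k+1}n$ calls to \VMCcomp{}, each on an induced subgraph of $G$ and with parameter at most $k$.
\end{theorem}

\begin{proof}
Let $V=\{v_1,\dots,v_n\}$ and $G_j=G[\{v_1,\dots,v_j\}]$. Starting from $X_0=\emptyset$, we compute multicuts $X_j$ of $G_j$ of size at most $k$. The set $W_j=X_{j-1}\cup\{v_j\}$ is a multicut of $G_j$. For each $D\subseteq W_j$ with $|D|\le k$, make a call on $G_j-D$ with the multicut $W_j\setminus D$ and parameter $k-|D|$. If some call returns $X'$, put $X_j=X'\cup D$. If $G_j$ has a multicut $X$ of size at most $k$, the call with $D=X\cap W_j$ cannot fail. So if all calls fail, then $G_j$ has no such multicut, and neither does $G$.
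\end{proof}

From now on, fix an instance $(G,\T,W,k)$ of \VMCcomp{}.

\begin{definition}[Regions and Shadow]
For $X\subseteq V\setminus W$, the \emph{regions} of $X$ are the components of $G-X$ that meet $W$. Their union is $R(X)$. The \emph{shadow} of $X$ is $U(X)=V\setminus(R(X)\cup X)$.
\end{definition}

\paragraph{Part II: Shadow covering.}
A set $Z\subseteq V\setminus W$ is a \emph{cover} for $X$ if $U(X)\subseteq Z$ and $Z\cap X=\emptyset$.

\begin{theorem}\label{thm:shadow}
In time $k^{O(k)}n^{O(1)}$ one can list a family $\mathcal Z$ of subsets of $V\setminus W$ such that, if a solution exists, then $\mathcal Z$ contains a cover for some solution.
\end{theorem}

\paragraph{Part III: Making lists short.}
A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)$ of at most two integers. It \emph{fits} $X$ if the regions of $X$ can be numbered $R_1,\dots,R_r$ so that $i\in L(v)$ whenever $v\in R_i$.

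\begin{theorem}\label{thm:lists}
In time $k^{O(k)}n^{O(1)}$ one can list a family $\mathcal L$ of list assignments such that, for every $X\subseteq V\setminus W$ with $|X|\le k$, some member of $\mathcal L$ fits $X$.
\end{theorem}

\paragraph{Part IV: Solving instances with short lists.}

\begin{theorem}\label{thm:solve}
There is an algorithm that, given $Z\subseteq V\setminus W$ and a list assignment $L$, runs in time $15^kn^{O(1)}$ and either returns a multicut of size at most $k$ or fails. It does not fail if there is a solution $X$ such that $Z$ is a cover for $X$ and $L$ fits $X$.
\end{theorem}

\begin{proof}
Pad every list to exactly two elements. For $u\in V\setminus Z$, introduce a variable $\ell(u)\in L(u)$, and let $C_u$ be the component of $G[Z\cup\{u\}]$ that contains $u$. For all $u,v\in V\setminus Z$, possibly equal, impose the constraints
\begin{align}
\ell(u)&=\ell(v) &&\text{if } v\in N(C_u),\label{eq:eq}\\
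\ell(u)&\ne\ell(v) &&\text{if } s\in C_u \text{ and } t\in C_v \text{ for some }(s,t)\in\T.\label{eq:neq}
\end{align}
Each variable has two possible values, so we regard it as Boolean. Write each constraint in 2-CNF, with one clause for each forbidden choice of values. (For $u=v$, constraint~\eqref{eq:neq} becomes two contradictory unit clauses.) Deleting a variable then removes exactly the constraints that involve it. Apply Lemma~\ref{lem:sat}. Return the set $X'$ of vertices whose variables it deletes, or fail if it finds no such set.

Suppose that $X'$ is returned, and let $\ell$ satisfy the remaining constraints. Assume that a $\T$-path from $s$ to $t$ avoids $X'$. It meets $W$, so it has vertices outside $Z$; call them $u_1,\dots,u_m$ in order. By~\eqref{eq:eq}, $\ell(u_1)=\dots=\ell(u_m)$. But $s\in C_{u_1}$ and $t\in C_{u_m}$, contradicting~\eqref{eq:neq}. So $X'$ is a multicut.

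Now let $X$ be as in the statement, and delete the variables of $X$. Every $u\notin Z\cup X$ lies in a region $R_i$, and we set $\ell(u)=i\in L(u)$. Since $C_u$ is connected and avoids $X$, we have $C_u\subseteq R_i$ and $N(C_u)\subseteq R_i\cup X$. Hence the remaining constraints~\eqref{eq:eq} hold. So do the remaining constraints~\eqref{eq:neq}, because no region contains a pair of $\T$. The algorithm therefore does not fail.
\end{proof}

\paragraph{Combining the parts.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:compress}, we only need to solve \VMCcomp{}. Run the algorithm of Theorem~\ref{thm:solve} on every pair $(Z,L)\in\mathcal Z\times\mathcal L$, and fail if all runs fail. This takes time $k^{O(k)}n^{O(1)}$, and any set returned is a multicut of size at most $k$. If a solution exists, Theorem~\ref{thm:shadow} gives a solution $X$ with a cover $Z\in\mathcal Z$, and Theorem~\ref{thm:lists} gives an $L\in\mathcal L$ that fits this $X$. The run on $(Z,L)$ does not fail.
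\end{proof}

\section{Shadow Covering}\label{sec:shadow}

This section proves Theorem~\ref{thm:shadow}.

\subsection{A Closest Solution}

\begin{lemma}\label{lem:closest}
If a solution exists, then there is a solution $X$ such that, with $R=R(X)$ and $U=U(X)$:
\begin{itemize}
\item[(a)] $X=N(R)$;
\item[(b)] every $A\subseteq U$ satisfies $\lambda(A,W)\le k$ and $N(F(A,W))\subseteq U\cup X$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a solution $X$ that minimizes $|R(X)|$ and, subject to that, $|X|$. Observe that
\begin{equation}\label{eq:obs}
\text{if $X'\subseteq V\setminus W$ and $R(X')\cap X=\emptyset$, then $R(X')\subseteq R$ and $X'$ is a multicut.}
\end{equation}
Indeed, a path in $G-X'$ that meets $W$ lies in $R(X')$ and so avoids $X$. This gives the inclusion. It also rules out a $\T$-path in $G-X'$, since every $\T$-path meets both $W$ and $X$.

We have $N(R)\subseteq X$ and $R(N(R))=R$. By~\eqref{eq:obs}, $N(R)$ is a solution, and (a) follows.

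Let $A\subseteq U$. Since $N(U)\subseteq X$, the set $U$ is an $(A,W)$-side and $\lambda(A,W)\le k$. Put
\[
U'=U\cup F(A,W),\qquad X'=(X\setminus N(U))\cup N(U').
\]
Lemma~\ref{lem:far}(a) gives $|X'|\le|X|$. As $U'$ is a side, $W$ avoids $N[U']$ and $X'$. As $N(U')\subseteq X'$, the set $R(X')$ also avoids $N[U']$. It therefore avoids $X$, because $X\subseteq X'\cup N[U']$. By~\eqref{eq:obs}, $X'$ is a solution with $R(X')\subseteq R$, so $R(X')=R$ by the choice of $X$. Thus $R$ avoids $N[U']$, which contains $N(F(A,W))$. This proves (b).
\end{proof}

\subsection{Testing a Vertex}

For $Y\subseteq V$ and $v\in V\setminus W$, the procedure $\mathtt{test}(v,Y)$ starts with $A=\{v\}$ and repeats the following round.
\begin{enumerate}
\item If $\lambda(A,W)>k$, reject.
\item Let $S=N(F(A,W))$. If $S\subseteq Y$, accept.
\item Add $S\setminus Y$ to $A$.
\end{enumerate}
Step 3 keeps $A$ disjoint from $W$, and it increases $\lambda(A,W)$ by Lemma~\ref{lem:far}(b). So the successive sets $S$ have strictly increasing sizes, all at most $k$. The test therefore runs in polynomial time and asks about membership in $Y$ for at most $1+\dots+k\le k^2$ vertices. Let $Z(Y)$ be the set of vertices $v\in V\setminus W$ that it accepts.

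\begin{lemma}\label{lem:test}
Let $X$ be as in Lemma~\ref{lem:closest}. There is a set $B\subseteq V\setminus X$ with $|B|\le k^3$ such that $Z(Y)$ is a cover for $X$ whenever $X\subseteq Y\subseteq V\setminus B$.
\end{lemma}

\begin{proof}
Let $v\in U$ and $Y\supseteq X$. By Lemma~\ref{lem:closest}(b), a round that starts with $A\subseteq U$ does not reject, and it adds only vertices of $U$ to $A$. Hence $\mathtt{test}(v,Y)$ accepts, and $U\subseteq Z(Y)$.

Let $x\in X$. By Lemma~\ref{lem:closest}(a), there is a path from $x$ to $W$ whose other vertices all lie in $R$. Every set $S$ computed by $\mathtt{test}(x,X)$ meets this path and does not contain $x$, so $S\not\subseteq X$. Hence $\mathtt{test}(x,X)$ rejects.

Let $B$ consist of the vertices outside $X$ that are asked about in the runs $\mathtt{test}(x,X)$ for $x\in X$. Then $|B|\le k^3$. If $X\subseteq Y\subseteq V\setminus B$, then $\mathtt{test}(x,Y)$ receives the same answers as $\mathtt{test}(x,X)$, so it also rejects. Thus $Z(Y)\cap X=\emptyset$.
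\end{proof}

We find a suitable $Y$ by hashing modulo a small prime, as in~\cite{FKS}.

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Identify $V$ with $\{1,\dots,n\}$, and let $m=\lfloor k^4\log_2 n\rfloor+1$. For each of the first $m$ primes $p$, and each set $I$ of at most $k$ residues modulo $p$, put $Z(Y)$ into $\mathcal Z$, where
\[
Y=\{v\in V: v\bmod p\in I\}.
\]
The $m$-th prime is $O(m^2)$, so there are $(2+k\ln n)^{O(k)}$ choices of $(p,I)$. This is $k^{O(k)}n^{O(1)}$, because $(\ln n)^j\le j!\,e^{\ln n}=j!\,n$ for every $j$.

Suppose that a solution exists, and take $X$ and $B$ from Lemma~\ref{lem:test}. The product of $|x-b|$ over all $x\in X$ and $b\in B$ is a positive integer of value at most $n^{k^4}<2^m$. So one of the first $m$ primes $p$ does not divide it. For this $p$ and $I=\{x\bmod p:x\in X\}$, we have $X\subseteq Y\subseteq V\setminus B$. Hence $Z(Y)$ is a cover for $X$.
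\end{proof}

\section{Making Lists Short}\label{sec:lists}

This section proves Theorem~\ref{thm:lists}. The pairs in $\T$ play no role here.

\begin{definition}[State]
A \emph{state} is a tuple $(D;A_1,\dots,A_r)$ of pairwise disjoint vertex sets. Write $H=G-D$ and $A_{-i}=\bigcup_{j\ne i}A_j$. The state is \emph{live} if $\lambda_H(A_i,A_{-i})\le k$ for every $i$. In that case, let
\[
F_i=F_H(A_i,A_{-i})\qquad\text{and}\qquad L(v)=\{i: v\in F_i\}\quad\text{for } v\in V.
\]
\end{definition}

\subsection{Two Labels per Vertex}

\begin{lemma}\label{lem:three}
In a live state, no vertex lies in three of the sets $F_i$. Hence $L$ is a list assignment.
\end{lemma}

\begin{proof}
Neighborhoods are taken in $H$. By symmetry it suffices to consider $F_1,F_2,F_3$. For $\{i,j,l\}=\{1,2,3\}$, let
\[
Q_i=F_i\setminus(N[F_j]\cup N[F_l]).
\]
Both $N[F_j]$ and $N[F_l]$ avoid $A_i$, so $Q_i$ is an $(A_i,A_{-i})$-side and $|N(Q_i)|\ge|N(F_i)|$. Let $q(v)$ and $f(v)$ count the indices $i\le3$ with $v\in N(Q_i)$ and with $v\in N(F_i)$, respectively. Then $\sum_v q(v)\ge\sum_v f(v)$.

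We claim that $q(v)\le f(v)$ for every $v$. Note that $v\in N(Q_i)$ implies $v\in N[F_i]$ and $v\notin F_j\cup F_l$.
\begin{itemize}
\item If $v$ lies in none of $F_1,F_2,F_3$, then $v\in N(Q_i)$ implies $v\in N(F_i)$.
\item If $v$ lies in $F_i$ only, then only $N(Q_i)$ can contain $v$, so $q(v)\le1$. If it does, then $v\in F_i\setminus Q_i$, so $v\in N(F_j)\cup N(F_l)$ and $f(v)\ge1$.
\item If $v$ lies in at least two of the three sets, then $q(v)=0$.
\end{itemize}
The claim follows, and therefore $q(v)=f(v)$ for every $v$.

Suppose that $C=F_1\cap F_2\cap F_3$ is nonempty. Every component of $H[F_1]$ meets $A_1$, and $A_1\cap C=\emptyset$. So there is a vertex $v\in F_1\cap N(C)$. It lies in $N[F_2]\cap N[F_3]$ but not in $F_2\cap F_3$. If it lies in neither $F_2$ nor $F_3$, then $f(v)=2$ and $q(v)\le1$. If it lies in exactly one of them, then $f(v)=1$ and $q(v)=0$. Both cases contradict $q(v)=f(v)$.
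\end{proof}

\subsection{The Branching Algorithm}

For each partition $A_1,\dots,A_r$ of $W$ into nonempty sets, we build a search tree of depth $4k$ with root $(\emptyset;A_1,\dots,A_r)$. States that are not live are discarded. Every live state puts its list assignment $L$ into $\mathcal L$. If its depth is less than $4k$, it also branches as follows.

\medskip\noindent
\textbf{Branching Rule.} For each $i$ and each $v\in N_H(F_i)$, create two children. One \emph{deletes} $v$, that is, adds $v$ to $D$. The other \emph{grows} $A_i$ by adding $v$ to it.

\medskip
The children are states, since $N_H(F_i)$ avoids $D$ and every $A_j$. There are at most $(k+1)^{k+1}$ roots, and each state has at most $2k(k+1)$ children. So the algorithm takes time $k^{O(k)}n^{O(1)}$.

\subsection{Bounding the Depth}

Fix $X\subseteq V\setminus W$ with $|X|\le k$. Its regions induce a partition of $W$. Take the root with this partition, and number the regions $R_1,\dots,R_r$ so that $A_i=W\cap R_i$ there. We describe a \emph{walk} from this root, ignoring the depth limit for now. It maintains the invariant
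\[
D\subseteq X\qquad\text{and}\qquad W\cap R_i\subseteq A_i\subseteq R_i\quad\text{for all } i.
\]
Since $N_H(R_i)\subseteq X$, the invariant implies that every set $Q$ with $A_i\subseteq Q\subseteq R_i$ is an $(A_i,A_{-i})$-side in $H$. Taking $Q=R_i$ shows that the state is live.

Call an index $i$ \emph{settled} if $N_H[R_i]\subseteq F_i$. If all indices are settled, the walk stops. Otherwise let $i$ be the \emph{smallest} unsettled index. The set $N_H[R_i]$ is connected, meets $F_i$, and is not contained in $F_i$. So it contains a vertex $v\in N_H(F_i)$. If $v\in X$, the walk moves to the child that deletes $v$. Otherwise $v\in R_i$, and the walk moves to the child that grows $A_i$ by $v$. Both moves preserve the invariant.

A settled index may become unsettled later. We therefore measure progress by a quantity that depends only on $A_i$ and $H[N_H[R_i]]$. Define the \emph{slack} of $i$ as
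\[
\delta_i=\max\bigl\{\,|N_H(R_i)|-|N_H(Q)| \;:\; A_i\subseteq Q\subseteq R_i\,\bigr\}.
\]
It is an integer with $0\le\delta_i\le|N_H(R_i)|$.

\begin{lemma}\label{lem:slack}
No step of the walk increases $\delta_i$, and every step that grows $A_i$ decreases it.
\end{lemma}

\begin{proof}
Growing $A_j$ for $j\ne i$ does not affect $\delta_i$.

Suppose that $v\in X$ is deleted. For $Q\subseteq R_i$, if $v\in N_H(Q)$ then $v\in N_H(R_i)$. So none of the differences $|N_H(R_i)|-|N_H(Q)|$ increases.

Suppose that $A_i$ is grown by $v\in N_H(F_i)$, where $A_i$ and $F_i$ denote the sets before the step. Let $Q$ attain the maximum after the step. Then $Q$ is an $(A_i,A_{-i})$-side containing $v$, so Lemma~\ref{lem:far}(b) gives $|N_H(Q\cap F_i)|<|N_H(Q)|$. Since $A_i\subseteq Q\cap F_i\subseteq R_i$, the slack was larger before the step.
\end{proof}

\begin{lemma}\label{lem:depth}
The walk stops after at most $4k$ steps.
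\end{lemma}

\begin{proof}
At most $|X|\le k$ steps are deletions. Let $X_i\subseteq X$ be the set $N_H(R_i)$ just before $A_i$ is grown for the first time, and let $X_i=\emptyset$ if this never happens. By Lemma~\ref{lem:slack}, $A_i$ is grown at most $|X_i|$ times.

Suppose that some $x$ lies in $X_a\cap X_b\cap X_c\cap X_i$ with $a<b<c<i$. Consider the state just before $A_i$ is first grown. There $x$ is a vertex of $H$, because $x\in X_i$. It has a neighbor in each of $R_a$, $R_b$, and $R_c$. The indices $a,b,c$ are settled, because $i$ is the smallest unsettled one. Hence $x\in F_a\cap F_b\cap F_c$, contradicting Lemma~\ref{lem:three}.

So each vertex of $X$ lies in at most three of the sets $X_i$. The number of growing steps is therefore at most $\sum_i|X_i|\le3k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
The running time was bounded above, and every member of $\mathcal L$ is a list assignment by Lemma~\ref{lem:three}. By Lemma~\ref{lem:depth}, the last state of the walk for $X$ belongs to the search tree. In that state $R_i\subseteq F_i$ for every $i$, so its list assignment fits $X$.
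\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

The $k^{O(k)}n^{O(1)}$ bound for \VMC{} follows from elementary properties of minimum cuts together with \ASAT{}. We have treated only the main theorem of~\cite{Chu}, and not its corollaries for directed graphs. Theorem~\ref{thm:lists} holds for every set of at most $k$ vertices outside $W$, with no optimality assumption, so it may be useful for other separation problems.

Three steps of the algorithm cost more than $2^{O(k)}$: guessing the partition of $W$, guessing the set $Y$, and choosing a cut vertex at each node of the search tree. As far as we know, it remains open whether \VMC{} can be solved in time $2^{O(k)}n^{O(1)}$.

\end{document}
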